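\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}
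\renewcommand{\hat}{\widehat}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Bilinear forms with Kloosterman fractions of large numerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound bilinear forms in the Kloosterman fractions $e(a\bar m/n)$, $m,n\le N$, uniformly in $a$. Pascadi recently saved $N^{1/12}$ over the trivial bound for $|a|\ll N^{4/3}$. We obtain this saving in the whole range $|a|\ll N^2$, at the top of which the best saving was Bettin--Chandee's $N^{1/20}$. The proof uses a Hecke operator and the Weil bound, and needs no spectral theory. By a different method, based on the square sieve, we save $N^{1/16}$ for numerators of any size that are coprime to the modulus, even if they vary arbitrarily with it.

As an application, we count solutions of a determinant equation with two arbitrary weights, with a saving of $N^{1/12}$ for every nonzero determinant.
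\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
For $N\in\Z_+$ and $a\in\Z\setminus\{0\}$, let $\mK_a(N)$ be the least number such that
\[
 \Bigg|\sum_{\substack{m,n\le N\\(m,n)=1}}\alpha_m\beta_n\,e\Big(a\frac{\bar m}{n}\Big)\Bigg|\le \mK_a(N)\,\|\alpha\|\|\beta\|
\]
for all complex sequences $(\alpha_m),(\beta_n)$. Here $e(t)=e^{2\pi it}$, $\bar m$ is an inverse of $m$ modulo $n$, and $\|\cdot\|$ is the $\ell^2$ norm. Trivially $\mK_a(N)\le N$. Improvements on this are used for mean values of $L$-functions and for sequences in arithmetic progressions \cite{DFI2,BCR,FR}. In such problems $a$ carries a shift, a determinant or a residue class, so uniformity in $a$ matters. Duke--Friedlander--Iwaniec \cite[(2.20)]{DFI} conjectured that
\begin{equation}\label{eq:conj}
 \mK_a(N)\ll N^{1/2+o(1)}|a|^{o(1)}.
\end{equation}

For sequences supported on $m,n\asymp N$, they obtained the bound $(1+|a|/N^2)^{3/8}N^{47/48+o(1)}$, and Bettin--Chandee \cite{BC} obtained $(1+|a|/N^2)^{1/2}N^{19/20+o(1)}$. Both estimates keep their full strength for $|a|\ll N^2$. This is the natural range for the reciprocity law, since the factor $e(a/(mn))$ does not oscillate there. Both are trivial once $|a|\ge N^{21/10}$.

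Two recent papers improved the exponent by means of the Kuznetsov formula, at the cost of uniformity. Dong--Robles--Zeindler \cite{DRZ} proved the bound $|a|^{3/8}N^{15/16+o(1)}$ for $|a|\le N^{1/10}$. Pascadi \cite[Theorem~1.1 and Corollary~4.9]{Pas} proved that
\begin{equation}\label{eq:pascadi}
 \mK_a(N)\ll N^{o(1)}\big(N^{11/12}+N^{7/8}|a|^{1/32}+|a|^{1/2}\big),
\end{equation}
which gives the exponent $11/12$ for $|a|\ll N^{4/3}$ and is trivial at $|a|=N^2$. Our first result gives the exponent $11/12$ in the full natural range.

\begin{theorem}\label{thm:main}
For $N\in\Z_+$ and $a\in\Z\setminus\{0\}$, one has
\[
 \mK_a(N)\ll\Big(1+\frac{|a|}{N^2}\Big)^{1/4}N^{11/12+o(1)}.
\]
In particular, $\mK_a(N)\ll N^{11/12+o(1)}$ uniformly for $|a|\ll N^2$.
\end{theorem}

Theorem~\ref{thm:main} implies each of the four bounds above. Its proof uses neither the Kuznetsov formula nor any bound towards the conjectures of Selberg and Ramanujan.

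Our second result has no condition on the size of the numerator. It does not use reciprocity, and the numerator may be chosen freely for each modulus.

\begin{theorem}\label{thm:arbitrary}
Let $N\in\Z_+$, and for each $n\le N$ let $a_n$ be any integer coprime to $n$. Then, uniformly in $(a_n)$ and in the complex sequences $(\alpha_m),(\beta_n)$, one has
\[
 \sum_{\substack{m,n\le N\\(m,n)=1}}\alpha_m\beta_n\,e\Big(a_n\frac{\bar m}{n}\Big)\ll\|\alpha\|\|\beta\|N^{15/16+o(1)}.
\]
\end{theorem}

This yields a power saving with the dependence on $a$ predicted by \eqref{eq:conj}. We write $\tau$ for the divisor function.

\begin{corollary}\label{cor:all-a}
For all $N\in\Z_+$ and $a\in\Z\setminus\{0\}$, one has $\mK_a(N)\ll\tau(|a|)^{1/2}N^{15/16+o(1)}$.
\end{corollary}

The table compares the exponents of $N$ for $m,n\asymp N$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 |a| & N^{4/3} & N^{5/3} & N^2 & N^{C},\ C\ge 21/10\\ \hline
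 \text{best of the four earlier bounds} & 11/12 & 89/96 & 19/20 & 1\\
 \text{this paper} & 11/12 & 11/12 & 11/12 & 15/16
\end{array}
\]
We do not lower the exponent $11/12$ for $|a|\ll N^{4/3}$, where we only give a shorter proof. The exponent $1/2$ in \eqref{eq:conj} remains out of reach.

\subsection{An application}
Fix $F_1,F_2\in C_c^\infty((1,2))$. For complex sequences $(\alpha_n),(\beta_n)$ supported on $N<n\le 2N$, consider the weighted count introduced in \cite{DFI2},
\[
 S_t(N):=\sum_{m_1n_2-m_2n_1=t}\alpha_{n_1}\beta_{n_2}F_1(m_1/N)F_2(m_2/N).
\]

\begin{corollary}\label{cor:det}
Uniformly for all integers $t\ne0$, one has
\[
 S_t(N)=\sum_{(n_1,n_2)\mid t}\frac{(n_1,n_2)}{n_1n_2}\alpha_{n_1}\beta_{n_2}\int_\R F_1\Big(\frac{x+t}{Nn_2}\Big)F_2\Big(\frac{x}{Nn_1}\Big)dx+O_{F_1,F_2}\big(\|\alpha\|\|\beta\|N^{11/12+o(1)}\big).
\]
\end{corollary}

This error term was known for $|t|\ll N^{4/3}$ \cite[Corollary~1.5]{Pas}. A typical determinant has size $N^2$, and there the best exponent was $19/20$ \cite[Corollary~1]{BC}.

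\subsection{Informal outline}
We ignore smooth weights, common factors and factors of $N^{o(1)}$ in this subsection.

The proof of Theorem~\ref{thm:main} starts with the amplification method of \cite{DFI}. Take an amplifier of length $L=N^{1/6}$. Two applications of Cauchy--Schwarz leave about $L^6$ sums, each of which is the value at one point of a Poincar\'e series for $\Gamma_0(q)$, with $q\approx L^6$. The series has frequency $a\Delta$, where $\Delta\approx L^4$, and involves matrices whose bottom rows have squared length $Y\approx L^4N^2$. We need to bound its value by $Y^{1/2}$.

If $Y\le q^2$, the Weil bound shows that the $L^2$ norm of such a series is about $Y^{1/2}$, whatever its frequency. In our case $Y=q^{8/3}$, which is too large. However, our series is the image under the Hecke operator $T_\Delta$ of the series with frequency $a$ and length $Y/\Delta\approx q^2$. We move $T_\Delta$ onto the point of evaluation and then apply Cauchy--Schwarz. It remains to check that the Hecke translates of the point are well spaced. This amounts to counting matrices of determinant $\Delta^2$ whose off-diagonal entries have product divisible by the four amplifier primes. These primes have product about $\Delta$, so the divisor bound is just enough.

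The last Cauchy--Schwarz step is in the spirit of Grimmelt--Merikoski \cite{GM}, who reduce averages of automorphic kernels to two counting problems and note that Hecke operators can be made part of the weights. Pascadi \cite[Remark after Proposition~4.6]{Pas} suggests treating large $a$ by Hecke relations and bounds towards the Ramanujan conjecture, as in \cite{ABL}. We apply the Hecke operator to $\Delta$ instead of $a$, and so need no such bound.

For Theorem~\ref{thm:arbitrary}, put $H(d,k)=\sum_{n\le N}e(a_nd\bar k/n)$. The fourth power of the operator norm is at most the sum of $|H(d,k)|^2$ over the $N^2$ points $(d,k)=(m'-m,mm')$. These lie in a box of $N^3$ points. The sum of $|H|^2$ over the whole box is about $N^4$, which recovers the trivial bound exactly. But our points are special, since $d^2+4k=(m+m')^2$. Heath-Brown's square sieve \cite{HB}, with primes of size $L$, then gains a factor of $L$, provided that we can bound the same sum twisted by Jacobi symbols.

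We do this by Poisson summation in $d$ and $k$ together. The function $e(a_nd\bar k/n)$ is homogeneous of degree zero, so the dual sum is again bilinear in the two moduli; a similar symmetry is used in Young's large sieve for rational numbers \cite{You}. The twist becomes a sum of characters of conductor about $L^2$, and the multiplicative large sieve allows $L=N^{1/4}$.

\subsection{General notation}
The condition $m\sim M$ means $M<m\le2M$. In an upper bound, $N^{o(1)}$ stands for $O_\eps(N^\eps)$ for every $\eps>0$. We write $[m,n]$ for the positive least common multiple, and $d\mid n^\infty$ when each prime factor of $d$ divides $n$. An inverse in the numerator of a fraction is taken modulo the denominator. We fix a smooth function $\Phi\ge0$ which is supported in $[\frac12,4]$ and equals $1$ on $[1,2]$.

\section{Preliminaries}

\subsection{Standard arithmetic tools}
For coprime $x,y\in\Z_+$ and $(w,xy)=1$, the Chinese remainder theorem gives
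\begin{equation}\label{eq:crt}
 \frac{\bar w}{xy}\equiv\frac{\bar{wx}}{y}+\frac{\bar{wy}}{x}\pmod 1 .
\end{equation}
For $n\in\Z\setminus\{0\}$ and $X\ge1$, Rankin's trick and the divisor bound give
\begin{equation}\label{eq:counts}
 \#\{d\le X:d\mid n^\infty\}\ll(|n|X)^{o(1)},\qquad \sum_{d\le X}(n,d)\ll|n|^{o(1)}X .
\end{equation}
We use the Weil bound for Kloosterman sums \cite[Corollary~11.12]{IK},
\begin{equation}\label{eq:weil}
 |S(k,k;c)|\le\tau(c)(k,c)^{1/2}c^{1/2},
\end{equation}
and the large sieve for primitive characters \cite[Theorem~7.13]{IK},
\begin{equation}\label{eq:ls}
 \sum_{Q\le X}\ \sideset{}{^*}\sum_{\chi\pmod Q}\Big|\sum_{u\le N}x_u\chi(u)\Big|^2\ll(X^2+N)\sum_{u\le N}|x_u|^2 .
\end{equation}

\subsection{Hecke operators}
Let $G=\SL_2(\R)$, and let $\Gamma=\Gamma_0(q)\subset\SL_2(\Z)$. For $(n,q)=1$, let $\mM_n$ be the set of integer matrices of determinant $n$ whose lower left entry is divisible by $q$. For a function $F$ on $\Gamma\backslash G$, put
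\[
 T_nF(\sigma):=\sum_{A\in\Gamma\backslash\mM_n}F(n^{-1/2}A\sigma).
\]
We need two classical facts (see \cite[Chapter~3]{Shi}). The operator $T_n$ is self-adjoint on $L^2(\Gamma\backslash G)$, and
\begin{equation}\label{eq:hecke}
 T_n^2=\sum_{\delta\mid n}\delta\,T_{n^2/\delta^2}.
\end{equation}

\section{From Kloosterman fractions to Poincar\'e series}\label{sec:reduction}

The argument in this section is that of \cite{DFI,BC}, arranged as in \cite[\S3]{Pas}. The main change is that we keep the Archimedean phase produced by reciprocity, which is not small when $a$ is large.

\subsection{Setup}
Put $R:=1+|a|/N^2$. Theorem~\ref{thm:main} is trivial unless $R\le N^{1/3}$, so we assume this. Fix a small $\eps>0$, on which implied constants may depend, and let $N$ be large. After a dyadic decomposition, we must bound
\[
 \sS:=\sum_{\substack{m\sim M,\ n\sim N_1\\(m,n)=1}}\alpha_m\beta_n\,e\Big(a\frac{\bar m}{n}\Big),\qquad M,N_1\le N .
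\]
By the trivial bound we may assume that $MN_1\ge N^{11/6}R^{1/2}$. Set
\begin{equation}\label{eq:params}
 L:=MN^{-5/6+\eps}R^{-1/2},\qquad D_0:=\frac{5LN_1}{M},\qquad Z:=\frac{RN^2}{MN_1}.
\end{equation}
Then $L\ge N^\eps$ and $Z\ge1$. At a cost of $N^{o(1)}$, we may make two assumptions.

\begin{itemize}
\item[(i)] There is a set $\mL$ of $\gg L/\log N$ primes in $(L,1.1L]$, none of which divides $a$ or any $n$ in the support of $\beta$.
\item[(ii)] If $n_1,n_2$ lie in the support of $\beta$ and $g=(n_1,n_2)$, then $(g,n_1n_2/g^2)=1$.
\end{itemize}

For (i), note that $a$ and each $n$ have $O(1)$ prime factors above $L$. Discard the primes dividing $a$, and split the other primes of $(L,1.1L]$ into a sufficiently large constant number of nearly equal classes. Every $n$ is coprime to one of the classes, and we split $\beta$ accordingly.

For (ii) we use a device from \cite{DRZ}. Choose independent random exponents $j_p\ge1$, with $j_p=j$ having probability $1/(j(j+1))$. Keep $n$ if $p^{j_p}$ exactly divides $n$ for all $p\mid n$. The integers kept satisfy (ii), and $n$ is kept with probability at least $\tau(n)^{-2}$. So $\beta$ is an average of sequences which satisfy (ii) and are bounded by $\tau(n)^2|\beta_n|$.

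\subsection{The first Cauchy--Schwarz}

\begin{proposition}\label{prop:first}
One has
\[
 |\sS|^2\ll N^{o(1)}\|\alpha\|^2\Big(\frac{MN}{L}\|\beta\|^2+\frac{M}{L^2}|\sS_1|\Big),
\]
where
\[
 \sS_1:=\sum_{n_1,n_2}\beta_{n_1}\bar{\beta_{n_2}}\sum_{\substack{\ell_1,\ell_2\in\mL\\ \ell_1\ne\ell_2}}\ \sum_{\substack{(m,\ell_1\ell_2n_1n_2)=1\\ m\mid\ell_1n_1-\ell_2n_2}}\Phi\Big(\frac mM\Big)e\Big(a\frac{\bar m}{n_1}-a\frac{\bar m}{n_2}\Big).
\]
\end{proposition}

\begin{proof}
All but $O(1)$ primes of $\mL$ are coprime to a given $m\sim M$. Insert a sum over these primes $\ell$, sort the pairs $\ell,n$ by the class of $\ell n$ modulo $m$, and apply Cauchy--Schwarz over the classes. This gives
\[
 \Big|\sum_{(n,m)=1}\beta_ne\Big(a\frac{\bar m}{n}\Big)\Big|^2\ll\frac{M}{|\mL|^2}\sum_{\rho\pmod m}\Bigg|\sum_{\substack{\ell\in\mL,\ (\ell n,m)=1\\ \ell n\equiv\rho\pmod m}}\beta_ne\Big(a\frac{\bar m}{n}\Big)\Bigg|^2 .
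\]
Sum over $m$ with the weight $\Phi(m/M)$ and expand the square. The terms with $\ell_1=\ell_2$ have $n_1\equiv n_2\pmod m$, so they contribute $\ll M(M+N_1)|\mL|^{-1}\|\beta\|^2$. The other terms give $\sS_1$. We conclude by Cauchy--Schwarz in $m$.
\end{proof}

\subsection{Switching divisors and separating variables}
In $\sS_1$ write $g=(n_1,n_2)$, $n_i=gu_i$ and $U:=N_1/g$. By (i) and (ii), $g$ has no prime factor in $\mL$, and
\begin{equation}\label{eq:coprime}
 (g\ell_1u_1,\ell_2u_2)=1.
\end{equation}
Hence $\ell_1u_1-\ell_2u_2=dm$, where $1\le|d|\le D_0/g$ and $(d,\ell_1\ell_2)=1$. Let $\lambda\in(\Z/g\Z)^\times$ be the class of $m\bar{u_2}$. Then
\begin{equation}\label{eq:congruence}
 \ell_1u_1\equiv(\ell_2+d\lambda)u_2\pmod{dg}.
\end{equation}
Conversely, \eqref{eq:coprime} and \eqref{eq:congruence} imply that $(\ell_1u_1-\ell_2u_2)/d$ is an integer which is congruent to $\lambda u_2$ modulo $g$ and coprime to $g\ell_1\ell_2u_1u_2$. So we may sum over $d,\lambda$ in place of $m$.

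We have $\bar{gu_1}\equiv\ell_1\bar{g\ell_2u_2}\pmod m$. Two applications of \eqref{eq:crt} give
\[
 \frac{\bar m}{gu_1}\equiv\frac1{gu_1m}-\ell_1\frac{\bar{g\ell_2u_2}}{m}\equiv\ell_1\frac{\bar m}{g\ell_2u_2}-\frac{d}{g\ell_2u_1u_2}\pmod1 .
\]
Since $\bar m\equiv d\,\bar{\ell_1u_1}\pmod{\ell_2u_2}$, a third application gives
\[
 \frac{\bar m}{gu_1}-\frac{\bar m}{gu_2}\equiv d(\ell_1-\ell_2)\frac{\bar{g\ell_1u_1}}{\ell_2u_2}-\frac{d}{g\ell_2u_1u_2}+(\ell_1-\ell_2)\frac{\bar{\lambda\ell_2u_2^2}}{g}\pmod1 .
\]
For a tuple $\omega=(\ell_1,\ell_2,d,\lambda)$, put $\rho_\omega:=a(\ell_1-\ell_2)\bar{\lambda\ell_2}\in\Z/g\Z$. Define
\[
 f_\omega(u_1,u_2):=e\Big(ad(\ell_1-\ell_2)\frac{\bar{g\ell_1u_1}}{\ell_2u_2}-\frac{ad}{g\ell_2u_1u_2}\Big)
\]
if \eqref{eq:coprime} and \eqref{eq:congruence} hold, and $f_\omega(u_1,u_2):=0$ otherwise. We have shown that
\begin{equation}\label{eq:S1}
 \sS_1=\sum_g\sum_{u_1,u_2\sim U}\beta_{gu_1}\bar{\beta_{gu_2}}\sum_\omega\Phi\Big(\frac{\ell_1u_1-\ell_2u_2}{dM}\Big)e\Big(\rho_\omega\frac{\bar{u_2^2}}{g}\Big)f_\omega(u_1,u_2).
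\end{equation}

\begin{proposition}\label{prop:separate}
One has $\sS_1\ll N^{o(1)}\|\beta\|^2\sup\sS_2^{1/2}$, where
\[
 \sS_2:=g\sum_{\rho\pmod g}\sum_{u_1,u_2}\Phi\Big(\frac{u_1}U\Big)\Phi\Big(\frac{u_2}U\Big)\Big|\sum_{\omega\in\Omega,\ \rho_\omega=\rho}c_\omega f_\omega(u_1,u_2)\Big|^2 .
\]
The supremum is over $g\le D_0$ with no prime factor in $\mL$, over $\frac12\le D\le D_0/g$, over disjoint sets $\mL_1,\mL_2\subset\mL$, and over $|c_\omega|\le1$. The set $\Omega$ consists of the tuples with $\ell_1\in\mL_1$, $\ell_2\in\mL_2$, $|d|\sim D$, and $d$ free of primes from $\mL_1\cup\mL_2$.
\end{proposition}

\begin{proof}
In \eqref{eq:S1} fix $g$, the sign of $d$, and a dyadic range $|d|\sim D$. Put
\[
 T=\frac{LU}{DM}\gg1,\qquad \xi=\log\frac{\ell_2u_2D}{LU|d|},\qquad \eta=T\log\frac{\ell_1u_1}{\ell_2u_2},
\]
so that $|\xi|\le1$ and $|\eta|\le T$. Let $\Phi_0\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The smooth weight in \eqref{eq:S1} equals
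\[
 \Phi_0(\xi)\,\Phi_0(\eta/T)\,\Phi\big(\pm T\exp(\xi)(\exp(\eta/T)-1)\big).
\]
As a function of $\xi,\eta$, this has bounded support and bounded derivatives, uniformly in $T\gg1$. So its Fourier transform has $L^1$ norm $O(1)$. By Fourier inversion we may replace the weight by a unimodular function of $u_1,u_2$ times a unimodular function of $\omega$.

Next, place each prime of $\mL$ in one of three sets $\mL_1,\mL_2,\mL_3$, independently and uniformly at random. (This plays the role of the box decomposition in \cite{Pas}.) A tuple with $\ell_1\ne\ell_2$ and $(d,\ell_1\ell_2)=1$ lies in $\Omega$ with probability at least $\frac19\tau(|d|)^{-2}$. Hence the sum over $\omega$ is an average of sums over sets $\Omega$, with coefficients $\ll N^{o(1)}$.

Finally, sort the tuples by $\rho_\omega$ and apply Cauchy--Schwarz in $\rho,u_1,u_2$. A given $g$ contributes $\ll N^{o(1)}\sum_u|\beta_{gu}|^2\sup\sS_2^{1/2}$. We sum over $g$ by the divisor bound.
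\end{proof}

\subsection{Expanding the second square}
By a \emph{weight of frequency $Z$} we mean a smooth function $W$ supported in $[\frac12,4]^2$ whose partial derivatives of order $j$ are $O(Z^j)$ for $0\le j\le3$. For such $W$, put
\begin{equation}\label{eq:Sigma}
 \Sigma(k;r,s,b,z):=\sum_{\substack{(ru_1,su_2)=1\\ u_1\equiv zu_2\pmod b}}W\Big(\frac{u_1}U,\frac{u_2}U\Big)e\Big(k\frac{\bar{ru_1}}{su_2}\Big).
\end{equation}
By a \emph{sextuple} we mean the data $\ell_1,\ell_2,d,\ell_1',\ell_2',d'$ of two tuples in $\Omega$ such that
\begin{equation}\label{eq:compatible}
 \ell_1\ell_2'-\ell_1'\ell_2\ \text{ is a nonzero multiple of }(d,d').
\end{equation}
To a sextuple we attach the integers
\begin{equation}\label{eq:data}
\begin{gathered}
 P=[\ell_1,\ell_1'][\ell_2,\ell_2'],\qquad r=g[\ell_1,\ell_1'],\qquad s=[\ell_2,\ell_2'],\qquad b=g[d,d'],\\
 \Delta=P\Big(\frac{d(\ell_1-\ell_2)}{\ell_1\ell_2}-\frac{d'(\ell_1'-\ell_2')}{\ell_1'\ell_2'}\Big).
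\end{gathered}
\end{equation}
The definition of $\Omega$ gives $(s,rb)=1$. The two fractions in $\Delta$ are reduced and have different denominators, so $0<|\Delta|\ll PD/L$.

\begin{proposition}\label{prop:second}
With a weight $W$ of frequency $Z$ depending on the sextuple, one has
\[
 \sS_2\ll N^{o(1)}N_1^2L^2+g^2\sum_{\textnormal{sextuples}}\max_z|\Sigma(a\Delta;r,s,b,z)| .
\]
\end{proposition}

\begin{proof}
Expand the square into a sum over $\omega,\omega'$. For given $u_1,u_2,\ell_1,\ell_2$, the divisor bound leaves $N^{o(1)}$ choices of $d,\lambda$ with $f_\omega(u_1,u_2)\ne0$. So the terms with $\ell_1=\ell_1'$ and $\ell_2=\ell_2'$ contribute $\ll N^{o(1)}gU^2L^2$, which is acceptable. In the other terms $\ell_1\ell_2'\ne\ell_1'\ell_2$. We sum them over $u_1,u_2$ first, take absolute values, and drop the condition $\rho_\omega=\rho_{\omega'}$.

The two conditions \eqref{eq:coprime} together say that $(ru_1,su_2)=1$. The two conditions \eqref{eq:congruence} prescribe $u_1\bar{u_2}$ modulo $dg$ and modulo $d'g$. If they have a common coprime solution, then \eqref{eq:compatible} holds, and they are equivalent to one congruence $u_1\equiv zu_2\pmod b$. The sextuple determines $z$ modulo $[d,d']$, and $z$ modulo $b$ determines $\lambda$ and $\lambda'$. So each sextuple arises from at most $g$ pairs $\lambda,\lambda'$.

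The two Kloosterman fractions combine to $e(a\Delta\,\bar{ru_1}/(su_2))$. What remains is the weight
\[
 W(x_1,x_2)=\Phi(x_1)\Phi(x_2)\,e\Big(\frac{a(d'/\ell_2'-d/\ell_2)}{gU^2x_1x_2}\Big),
\]
which has frequency $Z$ because $|a|D/(gLU^2)\ll|a|/(MN_1)\le Z$.
\end{proof}

\section{Using Hecke operators}

\subsection{A pointwise bound for Poincar\'e series}
The following estimate is the main new input to Theorem~\ref{thm:main}. It does not depend on the choices made in Section~\ref{sec:reduction}.

\begin{proposition}\label{prop:poincare}
Let $r,s,b\in\Z_+$ with $(s,rb)=1$, let $z\in\Z$ and $U,Z\ge1$, and put $q=rsb$ and $Y=rsU^2$. Let $k=k_1k_2$ with $k_1\in\Z\setminus\{0\}$, $k_2\in\Z_+$, $(k_2,qk_1)=1$ and $|k|\ll ZY$. Then for any weight $W$ of frequency $Z$,
\[
 \Sigma(k;r,s,b,z)\ll(qY|k|)^{o(1)}Z^{3/2}\Big(1+\frac{k_2}{rs}\Big)^{1/2}\Big(Y^{1/2}+\frac{(k,q)^{1/4}Y^{3/4}}{k_2^{1/4}q^{1/2}}\Big).
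\]
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma_0(q)$, $n(x)=\mat1x01$ and $\Gamma_\infty=n(\Z)$. For $\sigma\in G$ with bottom row $(y_1,y_2)$ and $y_1\ne0$, put $x=\sigma_{11}/y_1$. In these coordinates, $dx\,dy_1\,dy_2$ is a Haar measure. The vector fields
\begin{equation}\label{eq:fields}
 y_1\partial_{y_2},\qquad y_1\partial_{y_1}-y_2\partial_{y_2},\qquad y_2\partial_{y_1}-y_1^{-2}\partial_x
\end{equation}
generate the right translations, so they commute with all left translations. Define
\[
 \psi_{k,Y}(\sigma):=W\Big(\frac{y_2}{\sqrt Y},\frac{y_1}{\sqrt Y}\Big)e(kx),\qquad \mP_{k,Y}(\sigma):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi_{k,Y}(\gamma\sigma).
\]
The last sum is locally finite.

\smallskip\noindent\emph{Step 1: the sum is a value of $\mP_{k,Y}$.}
The lattice of row vectors
\[
 \Lambda:=\{(su_2,ru_1):u_1,u_2\in\Z,\ u_1\equiv zu_2\pmod b\}
\]
has index $q$ in $\Z^2$. Since $(s,b)=1$, we may assume that $z\equiv1\pmod s$. Then the vector $(s,rz)\in\Lambda$ is primitive, so it is the bottom row of some $\gamma_0\in\SL_2(\Z)$, and $\Lambda=(q\Z\oplus\Z)\gamma_0$. Taking bottom rows identifies $\Gamma_\infty\backslash\Gamma\gamma_0$ with the set of primitive vectors of $\Z^2$ in $\Lambda$.

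Let $\sigma_0=\gamma_0\,\mathrm{diag}(\sqrt{r/s},\sqrt{s/r})$. If $\gamma\gamma_0$ has bottom row $(su_2,ru_1)$, then $\gamma\sigma_0$ has bottom row $\sqrt{rs}\,(u_2,u_1)$, and its coordinate $x$ is congruent to $\bar{ru_1}/(su_2)$ modulo $1$. Therefore
\[
 \Sigma(k;r,s,b,z)=\mP_{k,Y}(\sigma_0).
\]

\smallskip\noindent\emph{Step 2: extracting a Hecke operator.}
Put $Y_1=Y/k_2$. We claim that
\begin{equation}\label{eq:extract}
 \mP_{k,Y}=T_{k_2}\mP_{k_1,Y_1}.
\end{equation}
The right side at $\sigma$ is the sum of $\psi_{k_1,Y_1}(k_2^{-1/2}A\sigma)$ over $A\in\Gamma_\infty\backslash\mM_{k_2}$. Since $(k_2,q)=1$, these cosets are represented once each by
\[
 n(j/\delta)\,\mathrm{diag}(k_2/\delta,\delta)\,\gamma,\qquad \delta\mid k_2,\quad 0\le j<\delta,
\]
where $\gamma$ runs through representatives of $\Gamma_\infty\backslash\Gamma$. The sum over $j$ gives $\sum_je(k_1j/\delta)$, which vanishes unless $\delta=1$, because $(k_1,k_2)=1$. For $\delta=1$, left multiplication by $\mathrm{diag}(k_2^{1/2},k_2^{-1/2})$ multiplies $x$ by $k_2$ and the bottom row by $k_2^{-1/2}$. It thus turns $\psi_{k_1,Y_1}$ into $\psi_{k,Y}$, which proves \eqref{eq:extract}.

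\smallskip\noindent\emph{Step 3: moving the Hecke operator.}
Let $\mathcal O$ be a cube of side $\asymp1/Z$ at the identity, in a fixed small coordinate chart of $G$. The fundamental theorem of calculus in each of the three coordinates gives, for smooth $F$,
\[
 |F(\sigma_0)|\ll\sum_{j=0}^3Z^{3-j}\sum_{\mD}\int_{\sigma_0\mathcal O}|\mD F|,
\]
where $\mD$ runs over the products of $j$ of the fields \eqref{eq:fields}. Put $\nu(\sigma):=\sum_{\gamma\in\Gamma}\one_{\sigma_0\mathcal O}(\gamma\sigma)$. By \eqref{eq:extract} we have $|\mD\mP_{k,Y}|\le T_{k_2}|\mD\mP_{k_1,Y_1}|$ pointwise. So, with inner products and norms in $L^2(\Gamma\backslash G)$,
\begin{equation}\label{eq:move}
 \int_{\sigma_0\mathcal O}|\mD\mP_{k,Y}|\le\big\langle T_{k_2}|\mD\mP_{k_1,Y_1}|,\nu\big\rangle\le\|\mD\mP_{k_1,Y_1}\|\,\|T_{k_2}\nu\|.
\end{equation}

\smallskip\noindent\emph{Step 4: the norm of the Poincar\'e series.}
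This computation goes back to Selberg \cite{Sel}. Let $\psi=\mD\psi_{k_1,Y_1}$. Since $|k_1|/Y_1\ll Z$, we see from \eqref{eq:fields} that $\psi$ is $e(k_1x)$ times a function of $y_1,y_2$ which is $O(Z^j)$ and supported on $y_1,y_2\asymp Y_1^{1/2}$.

Write $w_c=\mat{0}{-1/c}{c}{0}$. An element $\gamma\in\Gamma$ with lower left entry $c\ne0$ equals $n(\gamma_{11}/c)\,w_c\,n(\gamma_{22}/c)$. Unfolding twice gives
\[
 \|\mD\mP_{k_1,Y_1}\|^2=\int_{\Gamma_\infty\backslash G}|\psi|^2+\sum_{\substack{c\ne0\\ q\mid c}}S(k_1,k_1;|c|)\int_G\bar{\psi(\sigma)}\,\psi(w_c\sigma)\,d\sigma .
\]
The first term is $O(Z^{2j}Y_1)$. In the last integral, the bottom rows of $\sigma$ and $w_c\sigma$ have entries $\asymp Y_1^{1/2}$ and determinant $\pm c$, and the latter row starts with $cxy_1$. This forces $|c|\ll Y_1$ and $|x|\ll1/|c|$, so the integral is $O(Z^{2j}Y_1/|c|)$. By \eqref{eq:weil} and \eqref{eq:counts},
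\begin{equation}\label{eq:norm1}
 \|\mD\mP_{k_1,Y_1}\|^2\ll(qY|k|)^{o(1)}Z^{2j}Y_1\Big(1+\frac{(k,q)^{1/2}Y_1^{1/2}}{q}\Big).
\end{equation}

\smallskip\noindent\emph{Step 5: the spacing of the Hecke points.}
As in the sup-norm problem \cite{IS}, we count matrices that nearly fix a point. For $(n,q)=1$, unfolding gives
\[
 \langle T_n\nu,\nu\rangle\ll Z^{-3}\,\#\{A\in\mM_n:\ \sigma_0^{-1}A\sigma_0\text{ has entries }O(n^{1/2})\}.
\]
For such $A$, the integer matrix $B=\gamma_0^{-1}A\gamma_0$ satisfies $\Lambda B\subset\Lambda$. In particular $(s,rz)B\in\Lambda$. Reducing modulo $r$ and modulo $s$, we find that $B_{12}=rv_1$ and $B_{21}=sv_2$ with $v_1,v_2\in\Z$. The entries of $\sigma_0^{-1}A\sigma_0$ are $B_{11},sv_1,rv_2,B_{22}$. They are all $O(n^{1/2})$, and
\[
 B_{11}B_{22}-rs\,v_1v_2=n .
\]
By the divisor bound, there are $\ll n^{1/2+o(1)}$ solutions in which one of the four variables vanishes. For the others, there are $O(n/(rs))$ choices of $v_1,v_2$, and then $n^{o(1)}$ choices of $B_{11},B_{22}$. Now \eqref{eq:hecke} gives
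\begin{equation}\label{eq:norm2}
 \|T_{k_2}\nu\|^2\ll Z^{-3}k_2^{o(1)}\sum_{\delta\mid k_2}\delta\Big(\frac{k_2}{\delta}+\frac{k_2^2}{\delta^2rs}\Big)\ll Z^{-3}k_2^{1+o(1)}\Big(1+\frac{k_2}{rs}\Big).
\end{equation}
The proposition follows from Steps 1 and 3 on inserting \eqref{eq:norm1} and \eqref{eq:norm2} into \eqref{eq:move}.
\end{proof}

\subsection{Common factors on average}
We return to the sextuples and the data \eqref{eq:data}, with
\[
 k=a\Delta,\qquad q=rsb=g^2P[d,d'],\qquad Y=rsU^2=PN_1^2/g .
\]
Call a sextuple \emph{generic} if its four primes are distinct, and \emph{degenerate} otherwise. For a generic sextuple, $P\asymp L^4$ and $(\Delta,P)=1$, and we let $k_2$ be the largest divisor of $\Delta$ coprime to $aq$. For a degenerate sextuple, $P\asymp L^3$ and $(\Delta,P)\ll L$, and we let $k_2=1$. In both cases $k_1=k/k_2$ satisfies $(k_2,qk_1)=1$.

We need to know that $(k,q)$ is small and that $k_2$ is close to $DL^3$ on average.

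\begin{lemma}\label{lem:gcd}
One has
\[
 \sum_{\textnormal{generic}}\frac{(k,q)^{1/2}}{q}\ll\frac{N^{o(1)}}{g},\qquad \sum_{\textnormal{degenerate}}\frac{(k,q)^{1/2}}{q}\ll\frac{N^{o(1)}L^{1/2}}{g}.
\]
\end{lemma}

\begin{proof}
Fix the four primes. Write $d_0=(d,d')$, $d=d_0\delta$ and $d'=d_0\delta'$. By \eqref{eq:compatible}, $d_0$ takes $N^{o(1)}$ values. We have $k=d_0(\delta A-\delta'A')$, where the nonzero integers $A,A'\ll N^{O(1)}$ depend only on $a$ and the primes. Since $(a,P)=(\delta,\delta')=1$,
\[
 (k,q)\le g^2(\Delta,P)\,d_0\,(A',\delta)(A,\delta'),\qquad\text{so}\qquad \frac{(k,q)^{1/2}}{q}\le\frac{(\Delta,P)^{1/2}}{gP}\cdot\frac{(A',\delta)(A,\delta')}{|\delta\delta'|}.
\]
The last fraction sums to $N^{o(1)}$ over $\delta,\delta'$, by \eqref{eq:counts}. There are $O(L^4)$ choices of the primes in the generic case and $O(L^3)$ in the degenerate case.
\end{proof}

\begin{lemma}\label{lem:k2}
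One has $\sum_{\textnormal{generic}}k_2^{-1/2}\ll N^{o(1)}D^{3/2}L^{5/2}$.
\end{lemma}

\begin{proof}
For $K\ge1$, let $J(K)$ count the generic sextuples with $k_2\le K$. Put $E=d'(\ell_1'-\ell_2')$, so that
\[
 \Delta=d(\ell_1-\ell_2)\ell_1'\ell_2'-E\ell_1\ell_2 .
\]
The integer $\kappa=|\Delta|/k_2$ is coprime to $P$ and divides $(agdd')^\infty$. We bound $J(K)$ in two ways.

First fix $\ell_1',\ell_2',d'$. A prime dividing both $\Delta$ and $d$ divides $E$, so $\kappa\mid(agE)^\infty$. By \eqref{eq:counts}, $\Delta$ takes $\ll KN^{o(1)}$ values. Since $(E,\ell_1'\ell_2')=1$, the value of $\Delta$ determines $\ell_1\ell_2$ modulo $\ell_1'\ell_2'$. Both products lie in $(L^2,1.21L^2]$, so $\Delta$ determines $\ell_1,\ell_2$, and then $d$. Hence
\begin{equation}\label{eq:J1}
 J(K)\ll N^{o(1)}KDL^2 .
\end{equation}

Next fix every variable except $\ell_1$. Then $\kappa$ takes $N^{o(1)}$ values, and
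\[
 \Delta=B\ell_1-d\ell_2\ell_1'\ell_2',\qquad B:=d\ell_1'\ell_2'-E\ell_2 .
\]
We have $|E\ell_2|\le0.22|d|L^2$, so $|B|\gg DL^2$. If a value $\kappa$ occurs, then $(B,\kappa)$ divides $d$ by the first identity, and then divides $E$ by the second. For this $\kappa$, the integers $\Delta/\kappa\in[-K,K]$ lie in one residue class modulo $B/(B,\kappa)$. This leaves $\ll1+K(d,E)/(DL^2)$ choices for $\ell_1$. Summing over the other variables with \eqref{eq:counts}, we get
\begin{equation}\label{eq:J2}
 J(K)\ll N^{o(1)}(D^2L^3+KDL).
\end{equation}

By \eqref{eq:J1}, \eqref{eq:J2} and the trivial bound $J(K)\ll D^2L^4$,
\[
 J(K)\ll N^{o(1)}\big(\min(KDL^2,D^2L^3)+\min(KDL,D^2L^4)\big)\ll N^{o(1)}K^{1/2}D^{3/2}L^{5/2}.
\]
The lemma follows by summing over dyadic ranges of $k_2$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $|\Delta|\ll PD/L$ and $gD\le D_0$. It follows that $|k|\ll ZY$ and $1+k_2/(rs)\ll N/M$. So Proposition~\ref{prop:poincare} applies to every sum in Proposition~\ref{prop:second}.

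By Cauchy--Schwarz and Lemmas~\ref{lem:gcd} and~\ref{lem:k2},
\[
 \sum_{\textnormal{generic}}\frac{(k,q)^{1/4}}{k_2^{1/4}q^{1/2}}\ll\frac{N^{o(1)}D^{3/4}L^{5/4}}{g^{1/2}},\qquad \sum_{\textnormal{degenerate}}\frac{(k,q)^{1/4}}{q^{1/2}}\ll\frac{N^{o(1)}DL^{7/4}}{g^{1/2}}.
\]
There are $O(D^2L^4)$ generic sextuples, each with $Y\asymp L^4N_1^2/g$. Including the factor $g^2$, their contribution to $\sS_2$ is
\begin{equation}\label{eq:generic}
 \ll N^{o(1)}Z^{3/2}(N/M)^{1/2}\big(N_1L^6D_0^2+N_1^{3/2}L^{17/4}D_0^{3/4}\big).
\end{equation}
There are $O(D^2L^3)$ degenerate sextuples, each with $Y\asymp L^3N_1^2/g$ and $k_2=1$. They contribute
\[
 \ll N^{o(1)}Z^{3/2}\big(N_1L^{9/2}D_0^2+N_1^{3/2}L^4D_0\big).
\]
This is dominated by \eqref{eq:generic}, since $D_0\ll LN/M$.

Write $M=xN$ and $N_1=yN$, where $x,y\le1$. By \eqref{eq:params},
\[
 L=xN^{1/6+\eps}R^{-1/2},\qquad D_0=5yN^{1/6+\eps}R^{-1/2},\qquad Z=\frac{R}{xy}.
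\]
Proposition~\ref{prop:second} and \eqref{eq:generic} therefore give
\[
 \sS_2\ll N^{7/3+8\eps+o(1)}\Big(\frac{x^2y^2}{R}+\frac{x^4y^{3/2}}{R^{5/2}}+\frac{x^{9/4}y^{3/4}}{R}\Big)\ll\frac{x^2N^{7/3+8\eps+o(1)}}{R}.
\]
By Propositions~\ref{prop:first} and~\ref{prop:separate}, we conclude that
\[
 |\sS|^2\ll N^{o(1)}\|\alpha\|^2\|\beta\|^2\Big(\frac{MN}{L}+\frac{M}{L^2}\cdot\frac{xN^{7/6+4\eps}}{R^{1/2}}\Big)\ll\|\alpha\|^2\|\beta\|^2R^{1/2}N^{11/6+2\eps+o(1)}.
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Using the square sieve}

This section proves Theorem~\ref{thm:arbitrary}. It is independent of the previous two, and its notation is new.

\subsection{Sieve weights}
For an odd prime $q$, define the real function
\[
 w_q(d,k):=\Big(\frac{d^2+4k}{q}\Big)-\frac1{q-1}\sum_{\lambda=1}^{q-1}\Big(\frac{\lambda^2d^2+4\lambda k}{q}\Big).
\]
The second term is subtracted so that only primitive characters occur in the Fourier transform. For odd squarefree $Q$, put $w_Q:=\prod_{q\mid Q}w_q$ and
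\[
 \hat w_Q(j,h):=\sum_{d,k\pmod Q}w_Q(d,k)\,e\Big(\frac{jd+hk}{Q}\Big).
\]
We write $\mathfrak g(\chi)$ for the Gauss sum of a Dirichlet character $\chi$.

\begin{lemma}\label{lem:weights}
One has $|w_q|\le2$, and $w_q(m'-m,mm')\ge1$ whenever $q\nmid mm'(m'^2-m^2)$. Moreover,
\begin{equation}\label{eq:what}
 \hat w_Q(j,h)=\frac{Q}{\varphi(Q)}\ \sideset{}{^*}\sum_{\chi\pmod Q}\mathfrak g(\bar\chi)\,\chi(j^2)\,\bar\chi(h).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. If $q\nmid dk$, then $d^2+4k\bar\lambda$ runs through all classes except $d^2$, so the sum over $\lambda$ equals $-1$. The second claim follows, since $(m'-m)^2+4mm'=(m+m')^2$.

Consider the Fourier transform of the first term of $w_q$, and take $d^2+4k$ as a variable in place of $k$. The transform vanishes if $q\mid h$. Otherwise, completing the square in $d$ gives $e(j^2\bar h/q)$ times two conjugate quadratic Gauss sums, that is, $q\,e(j^2\bar h/q)$. Dilating $d,k$ by $\lambda$ replaces $j^2\bar h$ by $\bar\lambda j^2\bar h$. Therefore
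\[
 \hat w_q(j,h)=q\,\one_{q\nmid jh}\Big(e\Big(\frac{j^2\bar h}{q}\Big)+\frac1{q-1}\Big).
\]
Expanding the exponential in characters gives \eqref{eq:what} for $Q=q$. The general case follows from the Chinese remainder theorem and the twisted multiplicativity of Gauss sums.
\end{proof}

\subsection{A twisted second moment}
Let $N$ be large and $L:=N^{1/4}$. Let $\mQ$ be a set of primes in $(L,2L]$. Let $\mN$ be a set of integers $n\le N$ which lie in one dyadic range $n\sim N_1$ and have no prime factor in $\mQ$. Fix a Schwartz function $V\ge0$ with $V\ge1$ on $[-1,1]$ and $\hat V$ supported in $(-1,1)$. Put
\[
 H(d,k):=\sum_{\substack{n\in\mN\\(n,k)=1}}e\Big(a_nd\frac{\bar k}{n}\Big),\qquad \sT_Q:=\sum_{d,k\in\Z}V\Big(\frac dN\Big)V\Big(\frac k{N^2}\Big)w_Q(d,k)\,|H(d,k)|^2 .
\]

\begin{proposition}\label{prop:twisted}
One has $\sT_1\ll N^{4+o(1)}$ and $\sum_Q|\sT_Q|\ll LN^{4+o(1)}$, where $Q$ runs over the products of two distinct primes in $\mQ$.
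\end{proposition}

\begin{proof}
Expand $|H|^2$ as a sum over $n_1,n_2$. Write $g=(n_1,n_2)$ and $n_i=gu_i$, and let
\[
 \frac{a_{n_1}}{n_1}-\frac{a_{n_2}}{n_2}=\frac bv
\]
in lowest terms. The integer $a_{n_1}u_2-a_{n_2}u_1$ is coprime to $u_1u_2$, so
\begin{equation}\label{eq:v}
 v=\frac{g}{g'}\,u_1u_2,\qquad g':=(a_{n_1}u_2-a_{n_2}u_1,\,g).
\end{equation}
The pair $n_1,n_2$ contributes $\one_{(k,gv)=1}\,e(bd\bar k/v)$ to $|H(d,k)|^2$, and
\[
 \one_{(k,gv)=1}=\one_{(k,v)=1}\sum_{f\mid(g,k),\ (f,v)=1}\mu(f).
\]
Write $k=fk'$ and apply Poisson summation in $d,k'$ modulo $vQ$. Since $(fv,Q)=1$, the complete sum at the frequencies $j,h$ factors. Its part modulo $Q$ is $\hat w_Q(j\bar v,h\bar{fv})$. Its part modulo $v$, on summing over $d$ first, is
\[
 \sum_{\substack{d,k'\pmod v\\(k',v)=1}}e\Big(\frac{bd\,\bar{fk'}+\bar Q(jd+hk')}{v}\Big)=v\,\one_{(j,v)=1}\,e\Big(-bh\frac{\bar{fj}}{v}\Big).
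\]
Note that this does not depend on $Q$. We obtain
\begin{equation}\label{eq:poisson}
 \sT_Q=\sum_{n_1,n_2}\sum_{f\mid g}\frac{\mu(f)N^3}{fvQ^2}\sum_{\substack{j,h\in\Z\\(fj,v)=1}}\hat V\Big(\frac{jN}{vQ}\Big)\hat V\Big(\frac{hN^2}{fvQ}\Big)e\Big(-bh\frac{\bar{fj}}{v}\Big)\hat w_Q(j\bar v,h\bar{fv}).
\end{equation}

Suppose first that $Q=1$. As $fv$ divides $[n_1,n_2]\le N^2$, only the terms with $h=0$ and $|j|<v/N$ remain. Since $v\ge u_1u_2$, we get
\[
 \sT_1\ll N^{3+o(1)}\sum_{n_1,n_2}\Big(\frac1{u_1u_2}+\frac1N\Big)\ll N^{4+o(1)}.
\]

Now let $Q\asymp L^2$ be as in the statement. Fix $g$ and its divisors $g',f$. Then $v\asymp v_0:=N_1^2/(gg')$. By \eqref{eq:what}, only $jh\ne0$ contributes to \eqref{eq:poisson}. The support of $\hat V$ then confines $j,h$ to a set of $O(fv_0^2L^4/N^3)$ pairs, independent of $Q,u_1,u_2$. The Gauss sums in \eqref{eq:what} have size $\asymp L$, so
\begin{equation}\label{eq:TQ}
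 \sum_Q|\sT_Q|\ll\sum_{g\le N}\ \sum_{g',f\mid g}Lv_0\max_{jh\ne0}\sB,\qquad \sB:=\sum_Q\ \sideset{}{^*}\sum_{\chi\pmod Q}\Big|\sum_{u_1,u_2}C_Q(u_1,u_2)\,\bar\chi(u_1u_2)\Big| .
\end{equation}
Here $gu_1,gu_2\in\mN$, and $C_Q(u_1,u_2)$ is the product of the five factors below. We separate $u_1$ from $u_2$ in each.

\begin{itemize}
\item[(i)] The indicator of $(fj,v)=1$. By \eqref{eq:v}, this is already a product of a function of $u_1$ and a function of $u_2$.

\item[(ii)] The phase $e(-bh\bar{fj}/v)$. As a function of $b/v$, it is a character on the subgroup of $\Q/\Z$ of elements of order coprime to $fj$. Extend it to a character $\psi$ of $\Q/\Z$. The phase is then $\psi(a_{n_1}/n_1)\bar{\psi(a_{n_2}/n_2)}$.

\item[(iii)] The indicator of $(a_{n_1}u_2-a_{n_2}u_1,g)=g'$. Since $a_{n_1},a_{n_2}$ are units modulo $g$, it equals
\[
 \sum_{g'\mid c\mid g}\frac{\mu(c/g')}{c}\sum_{y\pmod c}e\Big(y\,\frac{u_1\bar{a_{n_1}}-u_2\bar{a_{n_2}}}{c}\Big).
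\]

\item[(iv)] The weight $(v_0/v)\hat V(jN/(vQ))\hat V(hN^2/(fvQ))$. Its derivatives in $\log v$ are bounded on $v\asymp v_0$. After a smooth cutoff and Mellin inversion, it equals $\int\Psi_Q(t)(u_1u_2)^{it}dt$, where $\Psi_Q(t)\ll(1+t^2)^{-1}$ uniformly in all parameters.

\item[(v)] The indicator of $(u_1,u_2)=1$, which equals $\sum_{\delta\mid u_1,\,\delta\mid u_2}\mu(\delta)$.
\end{itemize}

It follows that
\[
 \sB\ll\tau(g)\sum_{\delta\le N}\ \sup_{x,x'}\ \sum_Q\ \sideset{}{^*}\sum_{\chi\pmod Q}\Big|\sum_ux_u\chi(u)\Big|\Big|\sum_ux'_u\chi(u)\Big|,
\]
where $x,x'$ are $1$-bounded sequences, independent of $Q$ and $\chi$, supported on the multiples of $\delta$ up to $N/g$. Since $L^4=N$, Cauchy--Schwarz and \eqref{eq:ls} give $\sB\ll N^{2+o(1)}/g$. We insert this into \eqref{eq:TQ} and use $v_0\le N^2$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
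We may assume that $N$ is large. Divide the primes in $(L,2L]$ into four nearly equal classes. An integer $n\le N$ has at most three prime factors above $L$, so it is coprime to one class. After splitting $\beta$ into $O(\log N)$ pieces, we may thus assume that it is supported on a set $\mN$ as above, with $|\mQ|\gg L/\log N$.

Let $X$ be the matrix with entries $\one_{(m,n)=1}\,e(a_n\bar m/n)$, for $m\le N$ and $n\in\mN$. The entries of $XX^*$ are $H(m'-m,mm')$. So the operator norm of $X$ satisfies
\[
 \|X\|^4\le N^3+\sum_{m\ne m'}|H(m'-m,mm')|^2 .
\]
For $m\ne m'$, at most $16$ primes of $\mQ$ divide $mm'(m'^2-m^2)$. Lemma~\ref{lem:weights} then gives
\[
 \sum_{q\in\mQ}w_q(m'-m,mm')\gg|\mQ| .
\]
Also, $m'-m$ and $mm'$ determine the positive integers $m,m'$. By positivity,
\[
 |\mQ|^2\sum_{m\ne m'}|H(m'-m,mm')|^2\ll\sum_{d,k\in\Z}V\Big(\frac dN\Big)V\Big(\frac k{N^2}\Big)\Big(\sum_{q\in\mQ}w_q(d,k)\Big)^2|H(d,k)|^2 .
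\]
Expanding the square and using $w_q^2\le4$, we bound the right side by $4|\mQ|\sT_1+2\sum_Q|\sT_Q|$. This is $\ll LN^{4+o(1)}$ by Proposition~\ref{prop:twisted}. Hence $\|X\|^4\ll N^{4+o(1)}/L=N^{15/4+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-a}]
Split the sum according to $\delta=(a,n)$. For $(m,n)=1$, we have $e(a\bar m/n)=e(a'\bar m/n')$, where $a'=a/\delta$ and $n'=n/\delta$ are coprime. Absorb the condition $(m,\delta)=1$ into $\alpha$, apply Theorem~\ref{thm:arbitrary} for each $\delta\mid a$, and sum over $\delta$ by Cauchy--Schwarz.
\end{proof}

\section{Application to a determinant equation}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
The reduction to bilinear forms is the one used in \cite{DFI2,BC,Pas}. The sum and the main term both vanish unless $|t|\le3N^2$. Write $\delta=(n_1,n_2)$ and $n_i=\delta u_i$. The equation has an integer solution $m_1$ exactly when $\delta\mid t$ and $m_2\equiv-(t/\delta)\bar{u_1}\pmod{u_2}$. Poisson summation in $m_2$ gives
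\[
 S_t(N)=\sum_{\delta\mid t}\sum_{h\in\Z}\ \sum_{(u_1,u_2)=1}\alpha_{\delta u_1}\beta_{\delta u_2}\,e\Big(-\frac{ht}{\delta}\,\frac{\bar{u_1}}{u_2}\Big)I_{\delta,h}\Big(\frac{\delta u_1}N,\frac{\delta u_2}N\Big),
\]
where
\[
 I_{\delta,h}(x_1,x_2):=\frac{\delta}{x_2}\int_\R F_1\Big(\frac{x_1y+t/N^2}{x_2}\Big)F_2(y)\,e\Big(-\frac{\delta hy}{x_2}\Big)dy .
\]
The terms with $h=0$ give the main term, after the substitution $x=Nn_1y$.

For $h\ne0$, repeated integration by parts shows that $I_{\delta,h}$ and its partial derivatives of order at most $2$ are $O(\delta^{-3}h^{-4})$ on $[1,2]^2$. We remove this weight by partial summation and apply Theorem~\ref{thm:main} with $a=-ht/\delta\ll|h|N^2$. The total contribution is
\[
 \ll\|\alpha\|\|\beta\|N^{11/12+o(1)}\sum_{\delta\ge1}\sum_{h\ne0}\delta^{-3}|h|^{-4+1/4}\ll\|\alpha\|\|\beta\|N^{11/12+o(1)}.\qedhere
\]
\end{proof}

\end{document}
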